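\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Geodesics of metabelian distributions]{Geodesics of metabelian
distributions: an elementary proof of $C^1$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
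Le Donne, Paddeu, and Socionovo proved that, for analytic equiregular
metabelian distributions of rank 2, sub-Riemannian geodesics are $C^1$ and
are analytic outside a closed discrete set. We give an elementary proof, in
which one formula for the flow of a control moves the whole problem to the
plane. The proof needs neither normal forms nor the general theorem on the
non-minimality of corners, and it does not use equiregularity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How regular a sub-Riemannian geodesic must be is a long-standing question,
and it is not even known whether it must be $C^1$. By a sub-Riemannian
manifold $(M,\D,g)$ we mean a connected manifold $M$ with a
bracket-generating subbundle $\D\subset TM$ and a metric $g$ on $\D$.
Distances are measured along curves tangent to $\D$, and a \emph{geodesic} is
an isometric embedding of an interval.

According to the Pontryagin Maximum Principle (PMP), each geodesic is normal
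or abnormal. Normal geodesics solve a Hamiltonian system, so they are smooth,
and they are analytic if the structure is. Montgomery~\cite{Mon94} found the
first geodesic that is not normal, and Liu and Sussmann~\cite{LS95} found
large families of them. We now know that such geodesics can fail to be smooth,
at an end-point~\cite{CJMRSSS25} or at an interior point~\cite{RSS26}, and
that they can fail to be $C^2$~\cite{CLN26}.

In the positive direction, corners were excluded under a condition on the
brackets in~\cite{LM08}, and in general in~\cite{HL16}. In analytic
manifolds, geodesics are analytic on an open dense set of
times~\cite{Sus14}. They are $C^1$ in rank 2 and step at most
4~\cite{BCJPS20}, and in analytic manifolds of dimension 3~\cite{BFPR22}.

This paper concerns \emph{metabelian} distributions, those that locally have
a frame whose iterated brackets commute with one another
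(Definition~\ref{def:metabelian}). We give a new proof of the following
theorem, which Le Donne, Paddeu, and Socionovo proved for equiregular
distributions~\cite[Theorem~1.1]{LPS24}.

\begin{theorem}\label{thm:main}
Let $(M,\D,g)$ be an analytic sub-Riemannian manifold, with $\D$ metabelian
and of rank $2$. Then every geodesic is of class $C^1$, and it is analytic
outside a closed discrete subset of its domain.
\end{theorem}

The proof in~\cite{LPS24} starts from Hermes' normal form in exponential
coordinates, and from a refinement of it for metabelian distributions
\cite[Theorem~3.4]{LPS24}, the details of which are omitted there. It then
applies the PMP and Puiseux's theorem. It ends by quoting~\cite{HL16}, which
in turn relies on desingularization, on blow-up to a Carnot group, and on an
induction on the step.

Our proof keeps the PMP and Puiseux's theorem, and otherwise uses only
calculus and Brouwer's fixed point theorem. The normal forms are replaced by
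one differentiation (Lemma~\ref{lem:flow}). The resulting formula confines
the planar projection of an abnormal geodesic to an analytic curve, which
gives the theorem on each side of any given time. The same formula shows that
the end-point of a horizontal curve is controlled by finitely many area
integrals in the plane. This lets us remove a corner by hand: we replace it
with two sides of an isosceles triangle of the same area, and we repair the
end-point with finitely many small squares, all chosen at once
(Proposition~\ref{prop:corner}). A reader who is content to quote the absence
of corners, as is done in~\cite{LPS24}, may skip the proof of that
proposition.

Several ideas are borrowed. Confining the projection to an analytic curve is
the strategy of~\cite{LPS24}, and Puiseux expansions serve a similar purpose
in~\cite{BFPR22}. Lemma~\ref{lem:flow} is an instance of the variation of
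constants formula~\cite[Chapter~2]{AS04}; a counterpart for metabelian Lie
groups is in~\cite[Section~2]{LLNPR26}. Cutting a corner and repairing the
end-point with small rectangles goes back to~\cite{LM08}. That repairs made
away from the corner cost less than the cut saves is the mechanism
of~\cite{HL16}. Our contribution is a way to carry this out in a single step,
in the plane and without a nilpotent approximation.

We close with a comment on the conclusion of Theorem~\ref{thm:main}. It
cannot be strengthened to $C^2$: a geodesic that is not $C^2$ is given
in~\cite[Section~1]{CLN26} for the metabelian frame $\partial_x$,
$\partial_y+(x^2-y^4)^2\partial_z$ on $\R^3$.

\section{Preliminary notions}

Throughout, $\D$ has rank 2, and $M$, $\D$, $g$, and all frames are analytic.
We write $e^{Y}$ for the time-one flow of a vector field $Y$, and $|\cdot|$
for the Euclidean norm. Paths in the plane are always Lipschitz.

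\subsection{Geodesics and their projections}

Fix a local frame $X_1,X_2$ of $\D$.

\begin{definition}
For a path $\si:[0,T]\to\R^2$, we denote by $P^t_\si$ the flow of the
time-dependent vector field $\dot\si_1X_1+\dot\si_2X_2$. The curve
$t\mapsto P^t_\si(p)$ is the \emph{lift} of $\si$ from $p$. A geodesic
$\g:[0,T]\to M$ in the domain of the frame is the lift of a unique path $\ka$
with $\ka(0)=0$, called its \emph{projection}.
\end{definition}

Geodesics have unit speed, so $\dot\ka\neq0$ almost everywhere.

\begin{proposition}[PMP, {\cite[Theorem~3.59]{ABB20}}]\label{prop:PMP}
Let $\g:[0,T]\to M$ be a geodesic with projection $\ka$. Then $\g$ is normal,
hence analytic, or there is a nonzero $\la\in T^*_{\g(0)}M$ such that
\begin{equation}\label{eq:abnormal}
\la\big((P^t_\ka)^*X_i\big)=0\qquad\text{for $i=1,2$ and all $t\in[0,T]$.}
\end{equation}
\end{proposition}

The second alternative says that $\g$ is abnormal. This property depends only
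on $\D$, so the frame need not be orthonormal.

\begin{lemma}\label{lem:arc}
Let $\g$ be a geodesic with projection $\ka$. Suppose that
$\ka=\eta\circ\rho$ on an interval $J$, where $\rho:J\to\R$ is Lipschitz and
$\eta$ is a $C^1$ plane curve with nowhere vanishing velocity. Then $\rho$ is
strictly monotone and $\g|_J$ is $C^1$. Moreover, $\g|_J$ is analytic near
$t$ whenever $\eta$ is analytic near $\rho(t)$.
\end{lemma}

\begin{proof}
The claims are local in $J$. Given $t\in J$, let $\tilde\eta$ be the lift of
$\eta$ with $\tilde\eta(\rho(t))=\g(t)$. It is $C^1$, with nonzero velocity,
and analytic where $\eta$ is. Near $t$ we have $\g=\tilde\eta\circ\rho$,
since both sides solve the same Cauchy problem. As $\g$ is injective, so is
$\rho$. Hence $\rho$ is strictly monotone, and $\g$ is an arc-length
parametrization of a piece of $\tilde\eta$.
\end{proof}

\subsection{Plane curves}

We use Puiseux's theorem in the following form; see
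\cite[Chapter~2]{Cut04} or \cite[Appendix~B]{BFPR22}.

\begin{theorem}[Puiseux]\label{thm:puiseux}
Let $F\not\equiv0$ be analytic near $x\in\R^2$. For small $d>0$, the zero set
of $F$ in $\{0<|\,\cdot-x|<d\}$ is a finite disjoint union of arcs
$\eta_j((0,d))$. Each $\eta_j:[0,d)\to\R^2$ is $C^1$ with nowhere vanishing
velocity, is analytic on $(0,d)$, and satisfies $|\eta_j(\rho)-x|=\rho$.
\end{theorem}

The usual statement gives half-branches $s\mapsto x+s^kw(s)$, $s\geq0$, with
$w$ analytic and $w(0)\neq0$. Taking $s|w(s)|^{1/k}$ as the parameter makes
$|w|\equiv1$, and then $\eta(\rho)=x+\rho\,w(\rho^{1/k})$ has the stated
properties.

For a path $\si$ and a smooth, possibly vector-valued, function $F$ on a
rectangle containing $0$ and $\si$, we set
\[
\I(\si,F):=\int_\si\Big(\int_0^{x_1}F(s,x_2)\,ds\Big)\,dx_2 .
\]
For a closed path $\ell$, Green's formula identifies $\I(\ell,F)$ with the
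integral of $F$ over the enclosed region, counted with winding number. In
particular, $\I(\ell,1)$ is the signed area. For closed paths the lower limit
$0$ may be replaced by any constant, and therefore
\begin{equation}\label{eq:loops}
\I(x+\e\ell,F)=\e^2\,\I\big(\ell,F(x+\e\,\cdot)\big),\qquad
|\I(\ell,F)|\leq\operatorname{length}(\ell)^2\,\sup_R|F|,
\end{equation}
where $R$ is the smallest coordinate rectangle containing $\ell$.

\section{Flows of metabelian distributions}\label{sec:flow}

\begin{definition}[{\cite[Definition~3.2]{LPS24}}]\label{def:metabelian}
The distribution $\D$ is \emph{metabelian} if near each point it has a frame
$X_1,X_2$ such that any two iterated brackets of $X_1,X_2$ of length at least
$2$ commute.
\end{definition}

Fix such a frame near a point $q$. Let $\mathfrak a$ be the real span of the
brackets of length at least 2, and let $Z:=[X_1,X_2]$. The operator
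$[\ad X_1,\ad X_2]=\ad Z$ vanishes on $\mathfrak a$, so $\mathfrak a$ is
spanned by the fields $(\ad X_2)^j(\ad X_1)^iZ$ with $i,j\geq0$. For small
$x\in\R^2$, put
\[
\Psi_x:=e^{x_1X_1}\circ e^{x_2X_2},\qquad Z_x:=\Psi_x^*Z .
\]
The field $Z_x$ depends analytically on $x$, and
\begin{equation}\label{eq:taylor}
\partial_{x_1}^i\partial_{x_2}^jZ_x\big|_{x=0}=(\ad X_2)^j(\ad X_1)^iZ .
\end{equation}
Thus all Taylor coefficients of $(x,x')\mapsto[Z_x,Z_{x'}]$ at the origin
vanish, and
\begin{equation}\label{eq:commute}
[Z_x,Z_{x'}]=0\qquad\text{for all small }x,x'.
\end{equation}

We call a path \emph{short} if it starts at $0$ and has length less than $r$.
Here $r>0$ and a neighborhood $U$ of $q$ are fixed so small that, for
$x\in Q:=(-r,r)^2$ and for short paths, all the flows in this section are
defined on $U$ and stay in a compact subset of a chart.

\begin{lemma}\label{lem:flow}
For a short path $\si$, let $Y_\si^t$ be the vector field
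$\I(\si|_{[0,t]},\,x\mapsto Z_x)$. Then, on $U$,
\begin{equation}\label{eq:flow}
P^t_\si=\Psi_{\si(t)}\circ e^{Y^t_\si}
\qquad\text{and}\qquad (P^t_\si)^*Z=Z_{\si(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Write a lift of $\si$ as $\Psi_{\si(t)}(y(t))$. Differentiating in $t$ gives
\[
\dot\si_1X_1+\dot\si_2X_2
=\dot\si_1X_1+\dot\si_2\,(e^{\si_1X_1})_*X_2+(\Psi_\si)_*\dot y ,
\]
that is,
\[
\dot y=\dot\si_2\,(e^{\si_2X_2})^*\big((e^{\si_1X_1})^*X_2-X_2\big)(y)
=\dot\si_2\int_0^{\si_1}Z_{(s,\si_2)}(y)\,ds .
\]
By~\eqref{eq:commute}, the vector fields on the right, taken at different
times, commute with one another and with every $Z_x$. Their flow is therefore
the exponential $e^{Y^t_\si}$ of their time integral, and it preserves every
$Z_x$. Both identities follow.
\end{proof}

Fix $p\in U$, and consider the finite-dimensional space of analytic functions
on $Q$
\[
\F:=\big\{x\mapsto\la(Z_x(p))\;\big|\;\la\in T_p^*M\big\}.
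\]

\begin{corollary}\label{cor:endpoint}
Let $\si,\ka$ be short paths with the same end-point, and suppose that
$\I(\si,F)=\I(\ka,F)$ for all $F\in\F$. Then their lifts from $p$ have the
same end-point.
\end{corollary}

\begin{proof}
Let $Y_\si,Y_\ka$ be the fields of Lemma~\ref{lem:flow} at the final times.
They commute, and by assumption their difference vanishes at $p$. Hence
$e^{Y_\si}(p)=e^{Y_\ka}(e^{Y_\si-Y_\ka}(p))=e^{Y_\ka}(p)$, and
\eqref{eq:flow} concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: regularity of geodesics}

In this section $\g:[0,T]\to M$ is a geodesic that is not normal, and
$\tau\in[0,T]$. We use the notation of Section~\ref{sec:flow} with
$q=\g(\tau)$ and $p=\g(0)$. We assume that the frame is orthonormal at $q$,
that $p\in U$, and that the projection $\ka$ of $\g$ is short.

\begin{proposition}\label{prop:sides}
There is $\delta>0$ such that $\g$ is $C^1$ on each of the intervals
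$[\tau-\delta,\tau]$ and $[\tau,\tau+\delta]$ (intersected with $[0,T]$), and
is analytic at every $t$ with $0<|t-\tau|<\delta$.
\end{proposition}

\begin{proof}
Take $\la$ as in~\eqref{eq:abnormal}, and let $F(x):=\la(Z_x(p))$.
Differentiating~\eqref{eq:abnormal} shows that
$\dot\ka_i\,\la((P^t_\ka)^*Z)=0$ almost everywhere, for $i=1,2$. Since
$\dot\ka\neq0$ almost everywhere, \eqref{eq:flow} yields $F\circ\ka\equiv0$.
Moreover $F\not\equiv0$. Otherwise, by~\eqref{eq:taylor}, the covector $\la$
would annihilate $\mathfrak a(p)$ as well as $\D_p$, and these span $T_pM$.

We apply Theorem~\ref{thm:puiseux} at $\ka(\tau)$ and treat the right side of
$\tau$, the left side being symmetric. Let $\rho(t):=|\ka(t)-\ka(\tau)|$, and
choose $\delta$ so that $\rho<d$ on $[\tau,\tau+\delta]$. Let $J$ be the
closure of a component of $\{\rho>0\}$ in this interval. By connectedness,
$\ka=\eta_j\circ\rho$ on $J$ for a single $j$, so $\rho$ is strictly monotone
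on $J$ by Lemma~\ref{lem:arc}. As $\rho$ vanishes at the left end of $J$, it
is positive at the right end, which must then be $\tau+\delta$. Thus there is
at most one component. Since $\ka$ is constant on no interval,
$J=[\tau,\tau+\delta]$, and Lemma~\ref{lem:arc} gives the claim.
\end{proof}

\begin{proposition}\label{prop:corner}
If $0<\tau<T$, then the left and right derivatives of $\g$ at $\tau$ are
equal.
\end{proposition}

\begin{proof}
If some analytic function on $Q$ vanishes along $\ka$ and has nonzero
gradient at $\ka(\tau)$, then near $\tau$ the path $\ka$ lies on an analytic
graph, and $\g$ is analytic by Lemma~\ref{lem:arc}. So we may assume that
\begin{equation}\label{eq:singular}
\nabla G(\ka(\tau))=0\quad
\text{for every analytic $G:Q\to\R$ with $G\circ\ka\equiv0$.}
\end{equation}
Let $v_-,v_+$ be the one-sided derivatives of $\ka$ at $\tau$. They are unit
vectors. Supposing that $\mu:=\langle v_-,v_+\rangle<1$, we construct a
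shorter curve with the same end-points as $\g$.

\smallskip\noindent\emph{Step 1: cutting the corner.}
For small $\e>0$, replace the arc $\ka|_{[\tau-\e,\tau+2\e]}$ with the two
equal sides of an isosceles triangle, possibly degenerate, whose base is the
chord of the arc. Choose the apex so that these two sides, followed by the
reversed arc, form a closed path of signed area zero. Write this closed path
as $\ka(\tau)+\e\ell_\e$.

After rescaling by $1/\e$, the arc converges, together with its velocity, to
the broken line with sides $v_-$ and $2v_+$. This line has a chord of length
$b=\sqrt{5+4\mu}\geq1$ and bounds with it the area $S=\sqrt{1-\mu^2}$. The
equal sides of the isosceles triangle with base $b$ and area $S$ have total
length
\[
\sqrt{b^2+\frac{16S^2}{b^2}}=\sqrt{9-\frac{4(1-\mu)}{5+4\mu}}=:3-c,
\qquad c>0 .
\]
So the two new sides have total Euclidean length $(3-c)\e+o(\e)$, and the
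closed paths $\ell_\e$ are uniformly bounded, with bounded length.

\smallskip\noindent\emph{Step 2: measuring the error.}
Let $\F_k$ consist of the functions in $\F$ whose derivatives of order less
than $k$ all vanish along $\ka$. By analyticity, the subspaces
$\F=\F_0\supset\F_1\supset\cdots$ have trivial intersection. Choose a basis
$F_1,\dots,F_m$ of $\F$ and integers $k_i\geq0$ such that each $\F_k$ is
spanned by the $F_i$ with $k_i\geq k$. Define
\[
H^\e_t(\xi):=\big(\e^{-k_i}F_i(\ka(t)+\e\xi)\big)_{i=1}^m\in\R^m .
\]
As $\e\to0$, the map $H^\e_t$ converges locally uniformly to the map $H_t$
whose $i$-th component is the homogeneous Taylor term of degree $k_i$ of
$F_i$ at $\ka(t)$. We need two facts.
\begin{itemize}
\item[(a)] \emph{$H_\tau$ is constant.} Components with $k_i=0$ are constant.
Those with $k_i\geq1$ vanish, by~\eqref{eq:singular} applied to the
derivatives of $F_i$ of order $k_i-1$.
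\item[(b)] \emph{For every $\theta>0$, the vectors $H_t(\xi)$ with
$t\neq\tau$ and $|\xi|<\theta$ span $\R^m$.} Suppose that $\beta\in\R^m$ is
orthogonal to all of them. Since $H_t(\xi)$ is polynomial in $\xi$ and
continuous in $t$, we get $\langle\beta,H_t(\xi)\rangle=0$ for all $t,\xi$.
The part of degree $k$ of this identity says that
$\sum_{k_i=k}\beta_iF_i\in\F_{k+1}$. Hence $\beta=0$.
\end{itemize}
Since $\ell_\e$ has signed area zero, (a) and~\eqref{eq:loops} give
\[
E_\e:=\I(\ell_\e,H^\e_\tau)=\I(\ell_\e,H^\e_\tau-H_\tau)\longrightarrow0 .
\]

\smallskip\noindent\emph{Step 3: repairing the end-point.}
Fix $\theta>0$, to be specified in Step 4. By (b), there are $t_j\neq\tau$
and $|\xi_j|<\theta$, for $j=1,\dots,m$, such that the matrix $A$ with
columns $H_{t_j}(\xi_j)$ is invertible. Given $a\in\R^m$, let $\omega_j$ be
the closed path that goes straight from $0$ to $\xi_j$, runs around the
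square $\xi_j+[0,|a_j|^{1/2}]^2$ with the orientation given by the sign of
$a_j$, and goes straight back. By Green's formula,
\[
\sum_{j=1}^m\I(\omega_j,H^\e_{t_j})=A_\e(a)\,a ,
\]
where the $j$-th column of the matrix $A_\e(a)$ is
$\int_{[0,1]^2}H^\e_{t_j}(\xi_j+|a_j|^{1/2}\zeta)\,d\zeta$. This matrix is
continuous in $a$ and tends to $A$ as $(\e,a)\to(0,0)$. So, for small $\e$,
the map $a\mapsto-A_\e(a)^{-1}E_\e$ sends a fixed small closed ball into
itself. Let $a$ be a fixed point, given by Brouwer's theorem. Then
$|a|=O(|E_\e|)\to0$.

Let $\si$ be the path obtained from $\ka$ by making the cut of Step 1 and
inserting the closed path $\ka(t_j)+\e\omega_j$ at time $t_j$, for each $j$.
For small $\e$, the times $t_j$ lie outside the cut and $\si$ is short.
By~\eqref{eq:loops},
\[
\I(\si,F_i)-\I(\ka,F_i)=\e^{k_i+2}\big(E_\e+A_\e(a)\,a\big)_i=0,
\qquad i=1,\dots,m .
\]
By Corollary~\ref{cor:endpoint}, the lift $\tilde\g$ of $\si$ from $p$ ends
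at $\g(T)$.

\smallskip\noindent\emph{Step 4: comparing lengths.}
On the pieces common to $\si$ and $\ka$, the fields $Y_\si$ and $Y_\ka$ at
corresponding times differ by integrals over at most $m+1$ closed paths of
length $O(\e)$. By~\eqref{eq:loops} and~\eqref{eq:flow}, corresponding points
of $\tilde\g$ and $\g$ are then $O(\e^2)$ apart in the chart. The controls
there are the same, so the total length of these pieces changes by $O(\e^2)$.

The cut removes length $3\e$ from $\g$. The lifts of the two new sides lie
within $O(\e)$ of $q$, where the frame is orthonormal, so their total length
is $(3-c)\e+o(\e)$. The lifts of the inserted paths have total length at most
\[
C\e\sum_j\big(2\theta+4|a_j|^{1/2}\big)=2Cm\theta\e+o(\e),
\]
where $C$ depends only on $g$ and the frame. The constants $c$, $C$, $m$ do
not depend on $\theta$, so we may take $\theta=c/(4Cm)$. Then
\[
\operatorname{length}(\tilde\g)\leq T-\tfrac12c\,\e+o(\e)<T
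\]
for small $\e$. This is impossible, because $\g$ is a geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\g$ be a geodesic and let $\tau$ be a point of its domain. Take a frame
as in Definition~\ref{def:metabelian} near $\g(\tau)$. A linear change with
constant coefficients, which preserves $\mathfrak a$, makes it orthonormal at
$\g(\tau)$. Restrict $\g$ to a small compact neighborhood of $\tau$ in its
domain. If the restriction is normal, it is analytic. Otherwise, after a
translation of time, it satisfies the assumptions of this section. By
Propositions~\ref{prop:sides} and~\ref{prop:corner}, it is then $C^1$ near
$\tau$ and analytic on a punctured neighborhood of $\tau$. Since $\tau$ was
arbitrary, $\g$ is $C^1$, and the times at which it is not analytic have no
accumulation point in its domain.
\end{proof}

\end{document}
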